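\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}

\title[The log HdR spectral sequence for arbitrary surfaces]{On the logarithmic Hodge--de Rham spectral sequence for curves on arbitrary surfaces}
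\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the logarithmic Hodge--de Rham spectral sequence degenerates for a strict normal crossings divisor on any smooth projective surface in positive characteristic, extending a theorem of Bragg for K3 surfaces. We also classify, in all dimensions, the varieties for which it degenerates for every such divisor on every birational model.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $D\subset X$ be a strict normal crossings (snc) divisor, possibly empty, with irreducible components $D_1,\ldots,D_r$. We call the pair $(X,D)$ \emph{degenerate} if the logarithmic Hodge--de Rham spectral sequence
\[
\mathrm{E}_1^{a,b}=\H^b(X,\Omega^a_X(\log D))\implies\H^{a+b}(X,\Omega^{\bullet}_X(\log D))
\]
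degenerates at $\mathrm{E}_1$, and we call $X$ degenerate if $(X,\emptyset)$ is. In characteristic $0$ every pair is degenerate, so we assume that $k$ has characteristic $p>0$. Deligne--Illusie showed that $(X,D)$ is degenerate if it lifts over $W_2(k)$ and $\dim X<p$ \cite[4.2]{DI}. Recently Ishizuka--Yoshikawa \cite[Theorems A and B]{IY}, extending work of Petrov \cite{Petrov}, showed that it is degenerate whenever $X$ is quasi-$F$-split.

For K3 surfaces Bragg found a necessary and sufficient condition. Put $N=\Pic(X)\otimes\bF_p$ and let $N_D\subset N$ be the span of the classes of the $D_i$. By \cite[Theorem 1.1]{Bragg}, a pair $(X,D)$ with $X$ a K3 surface is nondegenerate exactly when $X$ is supersingular and $N_D$ meets the radical of the intersection form on $N$ in dimension at least the Artin invariant $\sigma_0$. In this paper we give a criterion that holds for every surface and every $p$. It involves two objects.

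The first is a matrix. Suppose that all global 1-forms on $X$ are closed, as they are when $X$ is degenerate. In Proposition \ref{prop:normal} we attach to $X$ integers
\[
1\leq\sigma_1\leq\cdots\leq\sigma_{\tau},\qquad 0\leq\tau\leq h^0(X,\Omega^2_X),
\]
which we call its \emph{Artin invariants}, and a subgroup $G^0$ of finite index in $\H^2_{\mathrm{fl}}(X,\mu_p)$ with additive coordinates $(t_1,\ldots,t_\tau):G^0\xrightarrow{\sim}k^{\tau}$. The Kummer sequence embeds $N$ in $\H^2_{\mathrm{fl}}(X,\mu_p)$, and we put $N_0=N\cap G^0$. Choose a basis $x_1,\ldots,x_s$ of $N_D\cap N_0$. The \emph{Moore matrix} $M_D$ is the matrix with $s$ rows and $\sum_j(\sigma_j-1)$ columns whose $i$th row is
\begin{equation}\label{eq:moore}
\bigl(t_j(x_i)^{p^m}\bigr)_{1\leq j\leq\tau,\ 0\leq m\leq\sigma_j-2}.
\end{equation}
We define $M_D^+$ in the same way with $0\leq m\leq\sigma_j-1$.

The second is the finite group scheme
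\[
\sG_D=\ker\Bigl(\mathbf{Pic}_X[p]\to\prod_i\mathbf{Pic}_{D_i}[p]\Bigr).
\]
A finite commutative group scheme killed by $p$ is a \emph{$\mathrm{BT}_1$} (a truncated Barsotti--Tate group of level one) if the kernel of its Frobenius $F$ equals the image of its Verschiebung $V$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective surface and $D\subset X$ an snc divisor. The pair $(X,D)$ is degenerate if and only if the following three conditions hold.
\begin{enumerate}
\item[(A)] $X$ is degenerate.
\item[(B)] $M_D$ has rank $\dim_{\bF_p}(N_D\cap N_0)$. Equivalently, the Chern class map $N_D\otimes k\to\H^1(X,\Omega^1_X)$ is injective.
\item[(C)] $\sG_D$ is a $\mathrm{BT}_1$.
\end{enumerate}
Moreover, if \textup{(A)} holds then the only differentials that can be nonzero are
\[
\rd^{1,b}:\H^b(X,\Omega^1_X(\log D))\to\H^b(X,\Omega^2_X(\log D)),\qquad b=0,1,
\]
and their ranks are
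\[
\rk\rd^{1,0}=\rk M_D^+-\rk M_D,\qquad \rk\rd^{1,1}=\log_p\,[\ker F_{\sG_D}:\im V_{\sG_D}].
\]
\end{theorem}

Condition (B) can often be decided by a dimension count.

\begin{theorem}\label{thm:numerical}
Let $X$ be a degenerate surface, let $D\subset X$ be an snc divisor, and put $s=\dim_{\bF_p}(N_D\cap N_0)$.
\begin{enumerate}
\item If $\H^2(X,W\sO_X)$ is finitely generated over $W=W(k)$, then $\tau=0$ and \textup{(B)} holds.
\item If $\tau>0$, then \textup{(B)} holds when $s<\sigma_1$ and fails when $s>\sum_j(\sigma_j-1)$.
\item Suppose that $X$ has $p_g=1$, Picard number $b_2$, and torsion free crystalline cohomology. Let $p^{2\sigma_0}$ be the $p$-part of the discriminant of $\NS(X)$. Then $\tau=1$, $\sigma_1=\sigma_0$, and $N_0$ is the radical of the intersection form on $N$. Thus \textup{(B)} fails if and only if $s\geq\sigma_0$. For each $r\geq\sigma_0$ it fails for some divisor with $r$ components.
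\end{enumerate}
\end{theorem}

When $p_g>1$ the number $s$ alone need not decide (B); see Example \ref{ex:notnumerical}. The first part of the following corollary contains Bragg's criterion.

\begin{corollary}\label{cor:classes}
Let $D$ be an snc divisor on a smooth projective surface $X$.
\begin{enumerate}
\item If $X$ is birational to a K3 surface, or is an abelian surface, then $(X,D)$ is nondegenerate if and only if $X$ is supersingular and $\dim_{\bF_p}(N_D\cap N_0)\geq\sigma_0$.
\item Let $X\to B$ be a morphism to a smooth curve with general fiber $\bP^1$. If no $D_i$ dominates $B$, or some $D_i$ dominates it separably, then $(X,D)$ is degenerate. Otherwise let $p^e$ be the least inseparable degree of a dominant map $D_i\to B$. Then $(X,D)$ is degenerate if and only if $\ker F^e=\ker F^{e-1}$ on $\H^1(B,\sO_B)$, and the rank of $\rd^{1,1}$ is the difference of the dimensions of these kernels.
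\end{enumerate}
\end{corollary}

\begin{example}
At the end of \cite[\S2]{Bragg} it is left open whether $\rd^{1,1}$ can be nonzero on a degenerate surface. It can. Let $E$ be a supersingular elliptic curve, and let $\alpha_p$ act by translations on $E$ and on $\bP^1$. Then $X=(E\times\bP^1)/\alpha_p$ is a $\bP^1$-bundle over $E/\alpha_p$, and $D=(E\times\alpha_p)/\alpha_p\simeq E$ is a smooth curve on $X$ with $e=1$. So $\rd^{1,1}$ has rank $1$.
\end{example}

We can also say which function fields carry no nondegenerate pair.

\begin{theorem}\label{thm:birational}
Let $X$ be a smooth projective variety of dimension at least $2$. The following are equivalent.
\begin{enumerate}
\item The pair $(Y,D)$ is degenerate for every smooth projective $Y$ birational to $X$ and every snc divisor $D\subset Y$.
\item $X$ is a surface, its global 1-forms are closed, Frobenius is bijective on $\H^1(X,\sO_X)$, and $N\otimes k\to\H^1(X,\Omega^1_X)$ is injective.
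\end{enumerate}
\end{theorem}

On a supersingular K3 surface degeneracy is also equivalent to liftability \cite[Theorem 1.4]{Bragg}. This statement and the numerical criterion both have versions in higher dimensions.

\begin{theorem}\label{thm:higher}
Let $X$ be a smooth projective variety with trivial canonical bundle and $\dim X<p$, and let $D\subset X$ be an snc divisor.
\begin{enumerate}
\item The pair $(X,D)$ is degenerate if and only if it lifts over $W_2(k)$.
\item Suppose that $X=S^{[n]}$ is the Hilbert scheme of $n\geq2$ points on a K3 surface $S$, and that each $D_i$ is ample. View $\Pic(S)$ as a direct summand of $\Pic(X)$. Then $(X,D)$ is nondegenerate if and only if $S$ is supersingular and $\dim_{\bF_p}(N_D\cap N_0(S))\geq\sigma_0(S)$.
\end{enumerate}
\end{theorem}

Part (2) is false without ampleness (Example \ref{ex:ample}). For an arbitrary pair of dimension at least $3$ we do not have a full criterion, although our formula for the rank of $\rd^{1,0}$ holds in every dimension.

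We take two ideas from \cite[\S2]{Bragg}: expressing $\rd^{1,0}$ through Chern classes, and studying $\rd^{1,1}$ through its Serre dual. In place of Ogus's characteristic subspaces, which are specific to K3 crystals, we use a normal form for the Cartier operator on $\H^1(X,Z\Omega^1_X)$. As linear algebra this is a case of the semilinear version of Kronecker's classification of pencils; compare \cite{Djokovic}. The finite and unipotent parts of $\H^2_{\mathrm{fl}}(X,\mu_p)$ go back to Artin and Milne \cite{Artin,Milne}, and van der Geer--Katsura \cite{GK} used the Cartier operator to study relations among Chern classes on K3 surfaces. Theorem \ref{thm:higher}(1) is known when $D=\emptyset$, by \cite[Theorem 1.3]{AS} and \cite[Theorem 7.18]{BT}, and we use the same duality argument.

\subsection{Summary of this paper}
Section \ref{sec:oneforms} treats logarithmic 1-forms in any dimension and constructs the Artin invariants. In \S\ref{sec:surfaces} we compute $\rd^{1,1}$ and prove Theorems \ref{thm:main} and \ref{thm:numerical} and Corollary \ref{cor:classes}. Theorems \ref{thm:birational} and \ref{thm:higher} are proved in \S\ref{sec:higher}.

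\section{Logarithmic 1-forms and the Cartier operator}\label{sec:oneforms}

In this section $X$ is a smooth projective variety of any dimension. We write $Z\Omega^i_X$ and $B\Omega^i_X$ for the sheaves of closed and of locally exact forms. The Cartier operator $C:Z\Omega^1_X\to\Omega^1_X$ is $p^{-1}$-linear, has kernel $B\Omega^1_X$, and fixes the forms $\dlog f=\rd f/f$.

Choose an affine open cover $(U_\alpha)$ of $X$ and equations $f_{i\alpha}$ for $D_i$ on $U_\alpha$. A section of $\Omega^1_X(\log D)$ over $U_\alpha$ whose residues are constants $\lambda_i\in k$ has the form
\begin{equation}\label{eq:local}
\eta=\theta_\alpha+\sum_i\lambda_i\dlog f_{i\alpha}
\end{equation}
with $\theta_\alpha$ regular. If $\eta$ is closed then so is $\theta_\alpha$, and $C\eta$ is a logarithmic form with residues $\lambda_i^{1/p}$. The residues of a global section are constant because the $D_i$ are proper.

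\begin{proposition}\label{prop:descent}
If $(X,D)$ is degenerate, then all global 1-forms on $X$ are closed and the edge map $\pi:\H^1_{\dR}(X)\to\H^1(X,\sO_X)$ is surjective. A surface with these two properties is degenerate.
\end{proposition}

\begin{proof}
All global logarithmic 1-forms are closed, which gives the first property. Let $R\subset k^r$ be the space of their residues. Applying $C$ shows that $R$ is stable under $\lambda\mapsto\lambda^{1/p}$. This map is injective and semilinear, so it is bijective on $R$.

A class in $\H^1(X,\sO_X)$ lifts to a \v{C}ech cocycle $(a_{\alpha\beta},\eta_\alpha)$, where the $\eta_\alpha$ are closed logarithmic forms and $\eta_\beta-\eta_\alpha=\rd a_{\alpha\beta}$. The residues of the $\eta_\alpha$ glue, so they define a vector $\lambda\in k^r$. The forms $C\eta_\alpha$ also glue. Hence $\lambda^{1/p}\in R$, and therefore $\lambda\in R$. Subtracting from each $\eta_\alpha$ a global, necessarily closed, form with residues $\lambda$ gives a lift of our class to $\H^1_{\dR}(X)$.

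The two properties say that $h^m_{\dR}=\sum_{a+b=m}h^{a,b}$ for $m=1$. This equality is clear for $m=0$. On a surface it follows for $m=3,4$ by Poincar\'e and Serre duality, and then for $m=2$ by comparing Euler characteristics.
\end{proof}

\begin{pg}\label{pg:G}
For the rest of this section assume that all global 1-forms on $X$ are closed. The inclusion and the Cartier operator induce maps of finite dimensional vector spaces
\[
\iota,\,C:\H^1(X,Z\Omega^1_X)\to\H^1(X,\Omega^1_X),
\]
of which the first is linear and the second is $p^{-1}$-linear. By our assumption the sequence
\begin{equation}\label{eq:partial}
0\to\H^0(X,B\Omega^2_X)\xrightarrow{\partial}\H^1(X,Z\Omega^1_X)\xrightarrow{\iota}\H^1(X,\Omega^1_X)
\end{equation}
is exact. Put $G=\ker(\iota-C)$. On the \'etale site there is an exact sequence \cite[\S1]{Milne}
\[
0\to\sO_X^{\times}/\sO_X^{\times p}\xrightarrow{\dlog}Z\Omega^1_X\xrightarrow{\iota-C}\Omega^1_X\to0 .
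\]
As $k$ is algebraically closed, $1-C$ is surjective on $\H^0(X,Z\Omega^1_X)=\H^0(X,\Omega^1_X)$. Thus
\[
G=\H^1_{\textup{\'et}}(X,\sO_X^\times/\sO_X^{\times p})=\H^2_{\mathrm{fl}}(X,\mu_p).
\]
In particular $\dlog$ embeds $N$ in $G$, and $\iota|_N$ is the Hodge Chern class.

We write $\langle T\rangle$ for the $k$-span of a subset $T\subset\H^1(X,Z\Omega^1_X)$. Restriction identifies the dual of $\langle G\rangle$ with a space $A$ of additive functions $G\to k$. Let $A_1\subset A$ consist of the functions $f=\ell\circ\iota$, for $\ell$ a linear form on $\H^1(X,\Omega^1_X)$. For such an $f$, the function $f^p$ is the restriction to $G$ of the linear form $v\mapsto\ell(Cv)^p$. Hence $f^p\in A$. Writing $(\ ,\ )$ for the pairing between $A$ and $\langle G\rangle$, we also obtain
\begin{equation}\label{eq:G}
G=\{v\in\langle G\rangle : (f^p,v)=(f,v)^p\text{ for all }f\in A_1\}.
\end{equation}
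\end{pg}

\begin{proposition}\label{prop:normal}
There are functions $u_1,\ldots,u_\nu,t_1,\ldots,t_\tau\in A$ and integers $1\leq\sigma_1\leq\cdots\leq\sigma_\tau$ with the following properties.
\begin{enumerate}
\item The $u_i$ and the $t_j^{p^m}$ with $0\leq m\leq\sigma_j-1$ form a basis of $A$. The $u_i$ and the $t_j^{p^m}$ with $0\leq m\leq\sigma_j-2$ form a basis of $A_1$.
\item The map $(u,t)$ is an isomorphism of groups $G\xrightarrow{\sim}\bF_p^{\nu}\times k^\tau$.
\end{enumerate}
The $\sigma_j$ and the subgroup $G^0=\{u=0\}$ depend only on $X$, and $\tau\leq h^0(X,\Omega^2_X)$.
\end{proposition}

\begin{proof}
Put $A_0=A$ and $A_{m+1}=\{f\in A_1:f^p\in A_m\}$. These form a decreasing chain of subspaces, which stabilizes at some $A_\infty$. The $p$th power map is an injective $p$-linear endomorphism of $A_\infty$, so $A_\infty$ has a basis $u_1,\ldots,u_\nu$ with $u_i^p=u_i$.

The $p$th power map also induces injections $A_{m+1}/A_{m+2}\to A_m/A_{m+1}$. We choose representatives for a basis of $A_m/A_{m+1}$ by descending induction on $m$. Take the $p$th powers of the representatives already chosen for $A_{m+1}/A_{m+2}$, and complete them by new elements $t_j$, for which we set $\sigma_j=m+1$. After reordering, this gives (1).

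It suffices to test the condition in \eqref{eq:G} on a basis of $A_1$. It then says that $(u_i,v)\in\bF_p$ and that $(t_j^{p^m},v)=(t_j,v)^{p^m}$ for $m<\sigma_j$. This gives (2).

The group $G^0$ is the common kernel of the functions in $A_\infty$, and $\dim A_m/A_{m+1}$ is the number of $j$ with $\sigma_j>m$. So both are independent of choices. Finally $\tau=\dim A/A_1=\dim(\langle G\rangle\cap\ker\iota)$, which is at most $h^0(X,\Omega^2_X)$ by \eqref{eq:partial}.
\end{proof}

\begin{remark}\label{rem:finite}
Every function in $A$ restricts on $G^0\simeq k^\tau$ to a polynomial without constant term. So a function in $A$ with finitely many values vanishes on $G^0$. In particular, pullback along a morphism between varieties as in \ref{pg:G} preserves $G^0$, and hence $N_0=N\cap G^0$.
\end{remark}

For any subspace $T\subset N$ we define $M_T$ and $M_T^+$ as in \eqref{eq:moore}, using a basis $x_1,\ldots,x_s$ of $T\cap N_0$.

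\begin{proposition}\label{prop:moore}
With this notation the following hold.
\begin{enumerate}
\item The kernels of $T\otimes k\to\H^1(X,Z\Omega^1_X)$ and $T\otimes k\to\H^1(X,\Omega^1_X)$ lie in $(T\cap N_0)\otimes k$ and have dimensions $s-\rk M_T^+$ and $s-\rk M_T$ respectively. Consequently
\[
\dim(\langle T\rangle\cap\ker\iota)=\rk M_T^+-\rk M_T.
\]
\item We have $\rk M_T^+=\rk M_T$ if and only if $\rk M_T=s$.
\item If $\tau>0$ then $\rk M_T\geq\min(s,\sigma_1-1)$ and $\rk M_T^+\geq\min(s,\sigma_1)$. Both are equalities if $\tau=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two kernels are the annihilators in $T\otimes k$ of $A$ and of $A_1$. Since the $u_i$ take values in $\bF_p$, their annihilator is $(T\cap N_0)\otimes k$. Now (1) follows from Proposition \ref{prop:normal}(1).

Let $\varphi$ be the coordinatewise $p$th power on $k^s$, and put $w_j=(t_j(x_i))_i\in k^s$. We claim that no proper $\varphi$-stable subspace contains all the $w_j$. Such a subspace is defined over $\bF_p$, so it is killed by a nonzero vector $(c_i)\in\bF_p^s$. Then every $t_j$ vanishes on the nonzero element $\sum c_ix_i$ of $G^0$, which is impossible.

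Let $L\subset L^+$ be the column spaces of $M_T$ and $M_T^+$. The space $L^+$ contains $\varphi(L)$ and all the $w_j$. So $L=L^+$ forces $L=k^s$, and the converse is clear. This proves (2).

For (3), let $L_m$ be the span of the $\varphi^l(w_j)$ with $0\leq l<m$. We have $L_{m+1}=L_1+\varphi(L_m)$, so by the claim the $L_m$ increase strictly until they reach $k^s$. Thus $\dim L_m\geq\min(s,m)$. Now use $L_{\sigma_1-1}\subset L$ and $L_{\sigma_1}\subset L^+$. When $\tau=1$ the reverse inequalities follow from the sizes of the matrices.
\end{proof}

\begin{proposition}\label{prop:d10}
The differential $\rd^{1,0}$ has rank $\rk M_D^+-\rk M_D$. It vanishes if and only if $\rk M_D=\dim_{\bF_p}(N_D\cap N_0)$, and this holds if and only if $N_D\otimes k\to\H^1(X,\Omega^1_X)$ is injective.
\end{proposition}

\begin{proof}
Write a global logarithmic 1-form $\eta$ as in \eqref{eq:local}. Then $\rd\eta=\rd\theta_\alpha$ on $U_\alpha$. So $\rd\eta\in\H^0(X,B\Omega^2_X)$, and $\partial(\rd\eta)$ is the class of the cocycle
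\[
\theta_\beta-\theta_\alpha=\sum_i\lambda_i\dlog(f_{i\alpha}/f_{i\beta}).
\]
This class lies in $\langle N_D\rangle\cap\ker\iota$. Conversely, if the class of the right hand side is killed by $\iota$, then there are regular forms $\theta_\alpha$ satisfying this equation, and \eqref{eq:local} defines a global form. Thus $\partial$ identifies the image of $\rd^{1,0}$ with $\langle N_D\rangle\cap\ker\iota$. Apply Proposition \ref{prop:moore}.
\end{proof}

\section{Logarithmic differential forms on surfaces}\label{sec:surfaces}

\begin{pg}
Let $Y$ be a degenerate smooth projective variety, for instance a curve. We represent classes in $\H^1_{\dR}(Y)$ by cocycles $(a_{\alpha\beta},\omega_\alpha)$. Define $j:\H^1(Y,\sO_Y)\to\H^1_{\dR}(Y)$ and endomorphisms $F,V$ of $\H^1_{\dR}(Y)$ by
\[
j(a)=(a^p,0),\qquad F=j\circ\pi,\qquad V(a,\omega)=(0,C\omega).
\]
Then $F$ is pullback by the absolute Frobenius, $\pi\circ j$ is the Frobenius of $\H^1(Y,\sO_Y)$ (also denoted $F$), and $FV=VF=0$. The low degree terms of the conjugate spectral sequence show that $j$ is injective with image $\ker V$. Hence $\ker F=\H^0(Y,\Omega^1_Y)$ and $\ker V=\im F$. For a subspace $K$ stable under $F$ and $V$ we put
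\[
\delta(K)=\dim\frac{K\cap\ker V}{FK}=\dim\ker(F|_K)+\dim\ker(V|_K)-\dim K.
\]

Now let $X$ be a degenerate surface and $D\subset X$ an snc divisor. Put
\[
K_D=\ker\Bigl(\H^1_{\dR}(X)\to\bigoplus_i\H^1_{\dR}(D_i)\Bigr),\qquad
J=\ker\Bigl(\H^1(X,\sO_X)\to\bigoplus_i\H^1(D_i,\sO_{D_i})\Bigr).
\]
Since $j$ is injective on $X$ and on each $D_i$, we have $j(J)=K_D\cap\ker V$. Also $j(\pi K_D)=FK_D$. Therefore
\begin{equation}\label{eq:delta}
FJ\subset\pi K_D\qquad\text{and}\qquad\delta(K_D)=\dim J/\pi K_D.
\end{equation}

Oda's theorem \cite[Corollary 5.12]{Oda} states that, for degenerate $Y$, the module $(\H^1_{\dR}(Y),F,V)$ is naturally the dual of the contravariant Dieudonn\'e module of $\mathbf{Pic}_Y[p]$. The Dieudonn\'e functor is exact, so $K_D$ corresponds in this way to $\sG_D$. Writing $|\cdot|$ for the order of a finite group scheme, we get
\begin{equation}\label{eq:oda}
p^{\delta(K_D)}=\frac{|\ker F_{\sG_D}|\cdot|\ker V_{\sG_D}|}{|\sG_D|}=[\ker F_{\sG_D}:\im V_{\sG_D}].
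\end{equation}
\end{pg}

\begin{proposition}\label{prop:d11}
If $X$ is a degenerate surface, then $\rd^{1,1}$ has rank $\delta(K_D)$.
\end{proposition}

\begin{proof}
The differential $\H^2(X,\Omega^1_X)\to\H^2(X,\Omega^2_X)$ vanishes. So by the Leibniz rule $\rd^{1,1}$ is, up to sign, Serre dual to
\[
\rd':\H^1(X,\sO_X(-D))\to\H^1(X,\Omega^1_X(\log D)(-D)).
\]
A computation in local coordinates gives the exact sequence
\[
0\to\Omega^1_X(\log D)(-D)\to\Omega^1_X\to\bigoplus_i\Omega^1_{D_i}\to0.
\]
Its boundary map embeds $Q=\coker\bigl(\H^0(X,\Omega^1_X)\to\bigoplus_i\H^0(D_i,\Omega^1_{D_i})\bigr)$ in the target of $\rd'$. The snake lemma, applied to the sequences $0\to\H^0(\Omega^1)\to\H^1_{\dR}\to\H^1(\sO)\to0$ for $X$ and for $\coprod_iD_i$, gives an exact sequence
\[
K_D\xrightarrow{\pi}J\xrightarrow{\gamma}Q.
\]
Let $J'\subset J$ be the image of $\H^1(X,\sO_X(-D))$. It is the kernel of $\H^1(X,\sO_X)\to\H^1(D,\sO_D)$.

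We claim that $\im\rd'=\gamma(J')$. Let $a=(a_{\alpha\beta})$ be a cocycle with values in $\sO_X(-D)$, and extend it to a de Rham cocycle $(a_{\alpha\beta},\omega_\alpha)$ on $X$. The restrictions of the $\omega_\alpha$ to $D_i$ glue to a form $\omega_i$, and by definition $\gamma(a)$ is the class of $(\omega_i)_i$. The boundary map sends this class to the class of $\omega_\beta-\omega_\alpha=\rd a_{\alpha\beta}$. This proves the claim.

The quotient $J/J'$ embeds, compatibly with Frobenius, in the kernel of $\H^1(D,\sO_D)\to\bigoplus_i\H^1(D_i,\sO_{D_i})$. This kernel is a quotient of the space of functions on the nodes of $D$, so Frobenius is bijective on it. Frobenius is therefore injective, hence bijective, on $J/J'$. Thus $J=J'+FJ$. By \eqref{eq:delta} the map $\gamma$ kills $FJ$, and so $\gamma(J')=\gamma(J)\simeq J/\pi K_D$ has dimension $\delta(K_D)$.
\end{proof}

We next determine when $\rd^{1,1}$ can be nonzero on some model of $X$. We use the inseparable cover attached to a locally exact form, a device familiar from counterexamples to Kodaira vanishing \cite{Raynaud}.

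\begin{proposition}\label{prop:cover}
Let $X$ be a degenerate surface. If $F$ is bijective on $\H^1(X,\sO_X)$, then $\rd^{1,1}=0$ for every snc divisor on $X$. Otherwise $\rd^{1,1}\neq0$ for some smooth irreducible curve on an iterated blowup of $X$.
\end{proposition}

\begin{proof}
In the first case $FJ=J$, and we apply \eqref{eq:delta}. In the second, choose $a\neq0$ in $\H^1(X,\sO_X)$ with $Fa=0$. Then $\omega=j(a)$ is a nonzero global 1-form with $C\omega=0$. So $\omega=\rd f$ for a rational function $f$ that is not a $p$th power. Let $Y$ be a smooth projective model of $k(X)(f^{1/p})$ with a morphism $g:Y\to X$, and let $K$ be the kernel of $g^*$ on $\H^1_{\dR}(X)$. Then $\omega\in K\cap\ker V$.

As $k(Y)\subset k(X)^{1/p}$, there is a composition of point blowups $b:X'\to X$ such that $F_X\circ b$ factors through $g$, where $F_X$ is the absolute Frobenius. Point blowups do not change $\H^0(\Omega^1)$ or $\H^1(\sO)$, so they preserve degeneracy and $\H^1_{\dR}$. It follows that $FK=0$, and so $\delta(K)>0$.

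Let $\Gamma\subset Y$ be a general hypersurface section of large degree. By Serre duality and Serre vanishing we have $\H^1(Y,\sO_Y(-\Gamma))=\H^0(Y,\Omega^1_Y(-\Gamma))=0$, and the conormal bundle of $\Gamma$ has no nonzero sections. So restriction to $\Gamma$ is injective on $\H^1(Y,\sO_Y)$ and on $\H^0(Y,\Omega^1_Y)$, and hence on $\H^1_{\dR}(Y)$.

The differential of $g$ has generic rank $1$. Hypersurface sections realize every tangent direction at every point, so the differential of $g|_\Gamma$ is nonzero for general $\Gamma$. Since $g$ is generically injective, $\Gamma\to g(\Gamma)$ is then birational. Blow up $X$ until the strict transform $D$ of $g(\Gamma)$ is smooth. Then $D\simeq\Gamma$ and $K_D=K$, and Proposition \ref{prop:d11} applies.
\end{proof}

We now compare our invariants with the classical Artin invariant. The lattice argument below is essentially the one given by Ogus for K3 crystals \cite[\S3]{Ogus}.

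\begin{proposition}\label{prop:artin}
Under the hypotheses of Theorem \ref{thm:numerical}(3) we have $\tau=1$ and $\sigma_1=\sigma_0$. The space $N_0$ is the radical of the intersection form on $N$ and has dimension $2\sigma_0$.
\end{proposition}

\begin{proof}
Put $H=\H^2(X/W)$ and $\Lambda=\NS(X)\otimes\bZ_p$, so that $H/pH=\H^2_{\dR}(X)$ and $\Lambda/p\Lambda=N$. The map $\H^1(X,Z\Omega^1_X)\to\H^2(X,\Omega_X^{\geq1})$ is always injective, and $\H^2(X,\Omega_X^{\geq1})\to\H^2_{\dR}(X)$ is injective by degeneracy. So $N\to H/pH$ is injective. Hence $\Lambda$ is torsion free, and the crystalline Chern class embeds $\Lambda_W=\Lambda\otimes W$ isometrically in the unimodular lattice $H$, with
\begin{equation}\label{eq:saturated}
H\cap\Lambda[1/p]=\Lambda,\qquad\operatorname{length}(H/\Lambda_W)=\sigma_0.
\end{equation}
The operator $\phi=F/p$ on $H[1/p]$ fixes $\Lambda$ pointwise, so $\phi\Lambda_W=\Lambda_W$.

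We show by induction that $p\phi^mH\subset H$ for all $m\geq0$. Let $H_1=H\cap\phi^{-1}H$. Frobenius on $\H^2_{\dR}(X)$ factors through $\H^2(X,\sO_X)$, so $H/H_1$ has length at most $1$. Suppose that $\psi=p\phi^m$ maps $H$ into itself. It commutes with $\phi$, so it maps $H_1$ into itself. It is topologically nilpotent, so it induces zero on $H/H_1$. Thus $\psi H\subset H_1$, which is the statement for $m+1$.

It follows that $H'=\sum_{m\geq0}\phi^mH$ is a lattice with $pH'\subset H$. We have $\phi H'\subset H'$, and equality holds because $\Lambda_W$ has the same colength in both. As $k$ is algebraically closed, $H'=\Lambda'\otimes W$ for a lattice $\Lambda'\subset\Lambda[1/p]$. The inclusion $H\subset\Lambda_W^\vee$ gives $\Lambda'\subset\Lambda^\vee$. The inclusion $(H')^\vee\subset H$ and \eqref{eq:saturated} give $(\Lambda')^\vee\subset\Lambda$. So $\Lambda'=\Lambda^\vee$, and \eqref{eq:saturated} now gives $p\Lambda^\vee\subset\Lambda$. The radical of the intersection form on $N$ is therefore $R=p\Lambda^\vee/p\Lambda$, of dimension $2\sigma_0$.

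The kernel of $N\otimes k\to\H^1(X,Z\Omega^1_X)\subset H/pH$ is $pH/p\Lambda_W$. It has dimension $\sigma_0$, and its images under the powers of $\phi$ span $pH'/p\Lambda_W=R\otimes k$. By Proposition \ref{prop:moore}(1) it lies in the $\phi$-stable space $N_0\otimes k$. Hence $R\subset N_0$.

Conversely, let $\Gamma\subset X$ be a smooth irreducible curve. The restriction map $G\to\H^1(\Gamma,\Omega^1_\Gamma)\simeq k$ belongs to $A$. Its values are fixed by the Cartier operator, so they are finite in number. By Remark \ref{rem:finite} it kills $N_0$, which means that $x\cdot\Gamma=0$ in $\bF_p$ for all $x\in N_0$. Such curves generate $\Pic(X)$, so $N_0=R$.

Finally $\dim N=b_2>h^{1,1}$, so $N_0\neq0$ by Proposition \ref{prop:moore}(1). Thus $\sigma_0\geq1$, and $\tau=1$ because $\tau\leq p_g$. By parts (1) and (3) of that proposition, the kernel computed above has dimension $2\sigma_0-\min(2\sigma_0,\sigma_1)$. This equals $\sigma_0$, so $\sigma_1=\sigma_0$.
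\end{proof}

We will use the following observation from \cite[\S3]{Bragg}. Adding a large multiple of $p$ times an ample class shows that every element of $N$ has a very ample representative. So, by Bertini's theorem, every subspace $T\subset N$ is of the form $N_D$, where $D$ may be taken to have any number $r\geq\dim T$ of components.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (A) is necessary by Proposition \ref{prop:descent}, so assume that it holds. Every class in $\H^b(X,\sO_X)$ lifts to $\H^b_{\dR}(X)$, and hence to logarithmic de Rham cohomology. So all differentials leaving the column $a=0$ vanish, on every page. This leaves $\rd^{1,0}$, $\rd^{1,1}$ and $\rd^{1,2}$. The last vanishes by (A) if $D=\emptyset$, and otherwise because its target is dual to $\H^0(X,\sO_X(-D))=0$. Proposition \ref{prop:d10} computes the rank of $\rd^{1,0}$ and shows that its vanishing is equivalent to either form of (B). Proposition \ref{prop:d11} and \eqref{eq:oda} compute the rank of $\rd^{1,1}$ and show that its vanishing is equivalent to (C).
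\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
In case (1) the slope spectral sequence of $X$ degenerates by a theorem of Nygaard \cite[II 3.14]{Illusie}, so each $\H^i(X,W\Omega^1_X)$ is finitely generated over $W$. On such a module $1-F$ is surjective, and its kernel is finitely generated over $\bZ_p$. By the long exact sequence of \cite[II 5.5]{Illusie}, this kernel is $\H^{i+1}(X,\bZ_p(1))$. The exact sequence
\[
\H^2(X,\bZ_p(1))\to\H^2_{\mathrm{fl}}(X,\mu_p)\to\H^3(X,\bZ_p(1))
\]
shows that $G$ is finite. So $\tau=0$ and $N_0=0$.

Part (2) follows from Proposition \ref{prop:moore}(3) and from counting the columns of $M_D$. Part (3) follows from (2), Proposition \ref{prop:artin}, and the observation above, applied to a subspace of $N_0$ of dimension $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
(1) These surfaces are degenerate, with $p_g=1$ and torsion free crystalline cohomology. If $X$ is not supersingular then $\H^2(X,W\sO_X)$ is finitely generated \cite[II 7.1, 7.2]{Illusie}. If $X$ is supersingular then its Picard number is $b_2$; for K3 surfaces this follows from the Tate conjecture, which is known in that case. By Theorems \ref{thm:main} and \ref{thm:numerical} it remains to see that (C) always holds.

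In the K3 case $\H^1_{\dR}(X)=0$. Let $X$ be abelian and $D\neq\emptyset$. If $D^2>0$ then $D$ is ample, so the target $\H^1(X,\sO_X(D))$ of $\rd^{1,1}$ vanishes. If $D^2=0$ then the $D_i$ are translates of one elliptic curve $E$, and $\sG_D=(X/E)^\vee[p]$ is a $\mathrm{BT}_1$.

(2) The groups $\H^0(X,\Omega^1_X)$ and $\H^1(X,\sO_X)$ are pulled back isomorphically from $B$. So $X$ is degenerate by Proposition \ref{prop:descent}, and $\H^1_{\dR}(X)=\H^1_{\dR}(B)$. Condition (B) holds because $\tau\leq p_g=0$. It remains to compute $\delta(K_D)$. Components contained in fibers impose no condition on $K_D$, so we may assume that some component dominates $B$. Define $e\geq0$ as in the statement.

Decompose $\H^1_{\dR}(B)=H_{\mathrm{nil}}\oplus H_{\mathrm{bij}}$ into the parts on which $F$ is nilpotent and bijective. Both are stable under $V$, and $K_D$ decomposes accordingly. The bijective part does not contribute to $\delta$. Pullback along a separable map of curves is injective on $\ker F=\H^0(B,\Omega^1_B)$, and therefore on $H_{\mathrm{nil}}$. Factoring each dominant map $D_i\to B$ into a separable map and a power of Frobenius, we find that $K_D\cap H_{\mathrm{nil}}=\ker F^e$. This is zero if $e=0$. If $e\geq1$ then
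\[
\delta(\ker F^e)=\dim(\im F\cap\ker F^e)-\dim(\im F\cap\ker F^{e-1}).
\]
To finish, note that $j$ identifies $\H^1(B,\sO_B)$ with $\im F$, compatibly with Frobenius.
\end{proof}

\begin{example}\label{ex:notnumerical}
Let $S_1$ and $S_2$ be supersingular K3 surfaces with Artin invariants $1$ and $2$. Let $X\subset S_1\times S_2$ be a smooth surface cut out by two successive hypersurfaces of sufficiently large degree. By Serre vanishing, restriction to $X$ is bijective on Hodge cohomology in total degree $1$ and injective in total degree $2$; see \cite[\S2]{DP}. So (A) and (C) hold for every snc divisor on $X$.

Choose nonzero classes $x_i\in N_0(S_i)$. Their pullbacks lie in $N_0(X)$ by Remark \ref{rem:finite}. By Proposition \ref{prop:moore} we have $\iota(x_2)\neq0$, while $x_1=\partial\omega$ for a nonzero 2-form $\omega$. Both statements persist on $X$. So smooth curves on $X$ in the classes $x_1$ and $x_2$ both have $s=1$, but the first gives a nondegenerate pair and the second a degenerate one.
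\end{example}

\section{Logarithmic differential forms in higher dimensions}\label{sec:higher}

We recall three results. First, in every positive characteristic there is a smooth projective surface with a nonclosed global 1-form \cite{Mumford}. We fix a surface $\Sigma\subset\bP^3$ birational to one.

Second, a reduced surface in a smooth variety has an embedded resolution \cite{CJS}. That is, after a sequence of blowups in smooth centers of dimension at most $1$, with snc exceptional divisor at each stage, its strict transform is smooth and transverse to the exceptional divisor.

Third, let $b:Y'\to Y$ be the blowup of a smooth projective variety along a smooth center $Z$, with exceptional divisor $\rho:P\to Z$. Then $b^*$ is injective on Hodge cohomology, and restriction to $P$ induces isomorphisms \cite{Gros,RYYY}
\begin{equation}\label{eq:blowup}
\H^m(Y',\Omega^a_{Y'})/b^*\H^m(Y,\Omega^a_Y)\xrightarrow{\sim}\H^m(P,\Omega^a_P)/\rho^*\H^m(Z,\Omega^a_Z).
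\end{equation}

\begin{proposition}\label{prop:threefold}
Every smooth projective variety $X$ of dimension at least $3$ has an iterated smooth blowup $Y$ with an snc divisor $D$ such that $(Y,D)$ is nondegenerate.
\end{proposition}

\begin{proof}
If $\dim X\geq4$ we can take $D=\emptyset$, by a standard use of \eqref{eq:blowup}. The blowup of a point of $X$ contains $\bP^3$, and hence $\Sigma$. After further blowups the strict transform $Z$ of $\Sigma$ is smooth, and it carries a nonclosed 1-form $\theta$. Now blow up $Z$. By the projective bundle formula, the class $c_1(\sO_P(1))\cdot\rho^*\theta$ has nonzero differential in $\H^1(P,\Omega^3_P)$. Since \eqref{eq:blowup} commutes with $\rd$ and $\Omega^3_Z=0$, the blowup is nondegenerate.

Suppose that $\dim X=3$, and put $h=\dim\H^2(X,\Omega^1_X)$. Choose an \'etale map from a dense open subset of $X$ to $\bP^3$. Taking closures of components of the preimages of general translates of $\Sigma$, we get distinct prime divisors $S_0,\ldots,S_h\subset X$, each of which dominates $\Sigma$ separably. Let $Y\to X$ be an embedded resolution of their union. Let $D$ be the sum of the strict transforms $S'_l$ and the exceptional divisors. Each $S'_l$ carries a nonclosed global 1-form $\theta_l$. Consider the residue sequence
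\[
0\to\Omega^2_Y\to\Omega^1_Y\wedge\Omega^1_Y(\log D)\to\bigoplus_i\Omega^1_{D_i}\to0.
\]
Its boundary maps $\gamma_i:\H^0(D_i,\Omega^1_{D_i})\to\H^1(Y,\Omega^2_Y)$ are Serre dual to the restriction maps $\H^2(Y,\Omega^1_Y)\to\H^2(D_i,\Omega^1_{D_i})$.

A class in $\H^2(Y,\Omega^1_Y)$ that vanishes on every exceptional divisor comes from $X$. Indeed, by \eqref{eq:blowup} it descends along the last blowup. The descended class vanishes on the remaining exceptional divisors, because pullback along a birational morphism of smooth projective surfaces is injective. So we can continue by induction.

Dually, the images of the $\gamma_i$ for exceptional $D_i$ span a subspace of codimension at most $h$. This subspace therefore contains a nontrivial linear combination of the images of $\theta_0,\ldots,\theta_h$, say with coefficients $c_l$. We obtain $\eta\in\H^0(Y,\Omega^2_Y(\log D))$ with residue $c_l\theta_l$ along $S'_l$. The residue of $\rd\eta$ along $S'_l$ is $\pm c_l\rd\theta_l$, so $\rd\eta\neq0$.
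\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Assume (1). Then $X$ is degenerate, and it is a surface by Proposition \ref{prop:threefold}. Frobenius is bijective on $\H^1(X,\sO_X)$ by Proposition \ref{prop:cover}. Applying Theorem \ref{thm:main} to a divisor with $N_D=N$ gives the last condition of (2).

Conversely, the conditions in (2) are birational invariants of smooth projective surfaces. This is because a point blowup preserves $\H^0(\Omega^1)$ and $\H^1(\sO)$, and adds the exceptional class as a direct summand to both $N$ and $\H^1(\Omega^1)$. So it suffices to verify (A), (B) and (C) on $X$ itself. As $\pi\circ j=F$ is surjective, so is $\pi$, and (A) follows from Proposition \ref{prop:descent}. Condition (B) is immediate, and (C) follows from Proposition \ref{prop:cover}.
\end{proof}

\begin{pg}
Let $S$ be a K3 surface and $X=S^{[n]}$, with $n\geq2$ and $p>2n$. Then $\H^0(X,\Omega^2_X)$ is spanned by a symplectic form and $h^2(X,\sO_X)=1$; see \cite[\S1.3 and Appendix A]{Zou}. By \cite{Fogarty} we have $\Pic(X)=\Pic(S)\oplus\bZ\epsilon$. Here $2\epsilon$ is the class of the exceptional divisor, and a curve on $S$ corresponds to the divisor of subschemes that meet it.
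\end{pg}

\begin{lemma}\label{lem:hilb}
The variety $X$ lifts over $W$. There is an injective linear map $\H^1(S,\Omega^1_S)\oplus k\epsilon\to\H^1(X,\Omega^1_X)$ compatible with Chern classes. For every nonzero $\alpha$ in its image, contraction with $\alpha$ is a nonzero map $\H^1(X,T_X)\to\H^2(X,\sO_X)$.
\end{lemma}

\begin{proof}
As $p$ is odd, $S$ has a projective lift $\mathcal S$ over $W$ \cite[Theorem 2.9]{Liedtke}. Its Hodge cohomology is free, and $\mathcal X=\mathcal S^{[n]}$ is a smooth projective lift of $X$ to which $\epsilon$ extends. Let $\Xi\subset\mathcal S\times\mathcal X$ be the universal subscheme. Its class $-c_2(\sO_\Xi)$, viewed as a correspondence, defines maps
\[
\mu:\H^b(\mathcal S,\Omega^a_{\mathcal S/W})\to\H^b(\mathcal X,\Omega^a_{\mathcal X/W}).
\]
These are compatible with base change, and on the special fiber with the map $\Pic(S)\to\Pic(X)$.

Choose $\omega\in\H^0(\mathcal S,\Omega^2)$ and $\omega'\in\H^2(\mathcal S,\sO)$ with $\int\omega\omega'=1$. Put $L=\H^1(\mathcal S,\Omega^1)\oplus W\epsilon$, and extend $\mu$ to $L$ by $\mu(\epsilon)=c_1(\epsilon)$. Let $q$ be the form on $L$ that is the orthogonal sum of the cup product and $q(\epsilon,\epsilon)=-2(n-1)$.

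In characteristic $0$ the Beauville--Fujiki relation \cite{Beauville,Fujiki} expresses the integral of a product of $2n$ classes of degree $2$ as the sum, over all ways of pairing them off, of the products of their Beauville--Bogomolov pairings. That pairing is given by the same formulas as $q$. Applying this to the generic fiber gives the identity
\[
\int_{\mathcal X}\mu(x)\mu(y)\,\mu(\omega)^{n-1}\mu(\omega')^{n-1}=(n-1)!\,q(x,y)\qquad(x,y\in L)
\]
in $W$. The right hand side is a perfect pairing modulo $p$. So for every nonzero $x\in L/pL$ there is a $y$ such that $\mu(x)\cdot\mu(y)\mu(\omega)^{n-1}\neq0$ in $\H^2(X,\Omega^{2n}_X)$. A volume form identifies $\Omega^{2n-1}_X$ with $T_X$, and the wedge product $\Omega^1_X\otimes\Omega^{2n-1}_X\to\Omega^{2n}_X$ with contraction. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
(1) Put $m=\dim X$, and let $(X',D')$ be the Frobenius twist of $(X,D)$. By the Cartier isomorphism, the truncation of $F_*\Omega^\bullet_X(\log D)$ in degrees $\leq1$ is classified by an element
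\[
\xi\in\operatorname{Ext}^2(\Omega^1_{X'}(\log D'),\sO_{X'}).
\]
By \cite[4.2]{DI} and \cite[Theorem 4.12]{Kato}, we have $\xi=0$ if and only if the pair lifts over $W_2(k)$, and in that case the pair is degenerate because $m<p$. Conversely, if the pair is degenerate then a dimension count shows that the conjugate spectral sequence degenerates too. One of its differentials is the product with $\xi$,
\[
\H^{m-2}(X',\Omega^1_{X'}(\log D'))\to\H^m(X',\sO_{X'}).
\]
As the canonical bundle is trivial, the vanishing of this map gives $\xi=0$ by Serre duality.

(2) By Lemma \ref{lem:hilb}, the kernel of $N\otimes k\to\H^1(X,\Omega^1_X)$ equals the corresponding kernel for $S$. So by Theorem \ref{thm:numerical} the condition in the statement is equivalent to the noninjectivity of $N_D\otimes k\to\H^1(X,\Omega^1_X)$. If $(X,D)$ is degenerate then this map is injective, by Proposition \ref{prop:d10}.

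Conversely, suppose that it is injective. For a lift $\widetilde X$ of $X$ over $W_2(k)$, the obstruction to lifting line bundles is a homomorphism $o:N\to\H^2(X,\sO_X)\simeq k$. Changing $\widetilde X$ by $\theta\in\H^1(X,T_X)$ changes $o(x)$ by the contraction of $\theta$ with $c_1(x)$, up to sign. By Lemma \ref{lem:hilb}, a basis of $N_D$ defines linearly independent functionals on $\H^1(X,T_X)$. We can therefore choose $\widetilde X$ so that $o$ vanishes on $N_D$, and then every $\sO_X(D_i)$ lifts. Kodaira vanishing \cite[2.8]{DI} gives $\H^1(X,\sO_X(D_i))=0$, so the sections defining the $D_i$ lift as well. Thus $(X,D)$ lifts, and it is degenerate by (1).
\end{proof}

\begin{example}\label{ex:ample}
We show that ampleness is needed in Theorem \ref{thm:higher}(2). Let $p\geq5$ and let $S$ be supersingular with $\sigma_0=2$. By the classification of supersingular K3 lattices \cite{RS}, the hyperbolic plane scaled by $p$ is an orthogonal summand of $\Pic(S)$. Move a primitive isotropic vector of this summand into the nef cone by reflections and a sign. This gives an elliptic fibration $S\to\bP^1$ whose fiber class is a nonzero element $x\in N_0(S)$. It induces a morphism
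\[
f:X=S^{[2]}\to\operatorname{Sym}^2\bP^1=\bP^2
\]
with connected fibers, and $f^*\sO(1)$ has class $x$.

Let $\Delta\subset\bP^2$ be the union of the diagonal conic and the lines $t+\bP^1$, for $t$ a critical value of the fibration. Then $f$ is smooth away from $\Delta$. Over a smooth point of $\Delta$ the image of $\rd f$ contains the tangent line to $\Delta$. This is clear for the lines. For the conic it follows by lifting a nonvanishing local vector field from $\bP^1$ to $S$. So if $\Gamma$ is a general plane curve of degree $p$, then $D_1=f^{-1}(\Gamma)$ is smooth and irreducible, and its class in $N$ is zero.

Let $D_2$ be a general very ample divisor whose class $y$ lies in $N_0(S)$ and is independent of $x$, and put $D=D_1+D_2$. Then $\dim(N_D\cap N_0(S))=1<\sigma_0$.

The Hodge Chern classes of $x$ and $y$ are linearly dependent over $k$. By Proposition \ref{prop:moore} and \eqref{eq:partial}, the de Rham class of a symplectic form $\omega$ on $X$ is therefore a linear combination of $c_1(x)$ and $c_1(y)$. In $\H^*(X,\Omega^\bullet_X(\log D))$ the class $c_1(y)$ vanishes, since it is the class of $D_2$. So does $c_1(x)^2$, since it is pulled back from $\H^4(\bP^2,\Omega^\bullet_{\bP^2}(\log\Gamma))=0$. Thus the nonzero element $\omega^2\in\mathrm{E}_1^{4,0}$ maps to zero in the abutment, and $(X,D)$ is nondegenerate.
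\end{example}

\end{document}
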